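\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[left=3cm,right=3cm,top=3cm,bottom=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}

\DeclareMathOperator{\osc}{Osc}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\title{A Short Proof of the Multidimensional Birkhoff Theorem for Recurrent Lagrangian Submanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $H$ be a time-periodic Tonelli Hamiltonian on the cotangent bundle of a closed manifold, and let $\cL$ be a Lagrangian submanifold Hamiltonianly isotopic to the zero section. Charfi proved that $\cL$ is a $C^1$ graph if its iterates converge along a subsequence in each time direction, with control on the Liouville primitives. We give a short proof based on a mean value inequality for the graph selector. The only input from symplectic topology is the classical existence of a selector. We also show that convergence in one time direction is enough.
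\end{abstract}

\tableofcontents

\addcontentsline{toc}{section}{Introduction}
\section*{Introduction}

\subsection{Overview}

The essential invariant curves of a conservative twist map of the annulus are Lipschitz graphs. This is a theorem of G.~D.~Birkhoff \cite{Bir}. Versions on higher dimensional tori, under additional dynamical assumptions, were obtained by Herman \cite{Her} and by Bialy and Polterovich \cite{BP}.

On a general cotangent bundle, Arnaud \cite{Arn} proved the graph property for Lagrangian submanifolds which are Hamiltonianly isotopic to the zero section and invariant under an autonomous Tonelli flow. Lipschitz submanifolds were then treated in \cite{BdS,AOS}, and time-periodic Hamiltonians by Arnaud and Venturelli \cite{AV}. Charfi \cite{Cha} replaced invariance by the convergence of two subsequences of iterates, one in positive and one in negative time. More recently, Charfi and Trifa \cite{CT} extended his theorem to a class of $C^0$ Lagrangians, using Floer-theoretic selectors and weak KAM theory.

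The purpose of this article is to give a simpler proof of the theorem of \cite{Cha}. As in \cite{Arn,AV,Cha,CT}, the goal is to show that the orbits issued from the Lagrangian are calibrated by a graph selector $u$. Along such an orbit, the difference
\[
D(t)=h_t(x(t))-u(t,q(t))
\]
between the Liouville primitive and the selector is non-decreasing, and the difficulty is to identify its limits at $\pm\infty$. In \cite{Cha}, this is done by constructing selectors for the limit Lagrangians, comparing them with $u$ through the calculus of spectral invariants, proving that the limit orbits are calibrated, and analysing the extremal points of a Clarke differential.

We need none of these steps. The monotonicity of $D$ comes from Fenchel's inequality, and we keep the remainder in that inequality. If $D$ hardly increases during one unit of time, then at some instant the remainder is small. By strict convexity, the orbit is at that instant close to a point of the same fibre where the primitive equals $u$. So $D$ itself is small there. Hence both limits of $D$ are zero, and $D$ vanishes identically.

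Several ingredients are borrowed. The defect of calibration, the suspension over a circle and the perturbation of curves by Fubini's theorem are used in \cite{AV,Cha}. Limits of selectors appear in \cite{BdS}. The regularity argument along calibrated curves is Fathi's \cite{Fat}. The remainder in Fenchel's inequality is the Weierstrass excess function, whose use to compare $du$ with the momentum is familiar in weak KAM theory, see for instance \cite{EG}. Our contribution is the mean value inequality of Proposition \ref{MeanValue} and its use in Proposition \ref{Limit}. Everything is proved below except the classical Theorem \ref{Selector}.

\subsection{Notations and Main Result}

Let $M$ be a closed Riemannian manifold of dimension $d$. We assume it connected, since the components can be treated separately. We write $x=(q,p)$ for the points of $T^*M$, $\pi$ for the projection onto $M$, $0_{T^*M}$ for the zero section and $\lambda=p\cdot dq$ for the Liouville form. A \emph{Liouville primitive} on a Lagrangian submanifold $\cL$ is a function $h$ with $dh=\lambda_{|\cL}$. Its \emph{oscillation} is $\osc(h)=\max h-\min h$.

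Hamiltonians are of class $C^2$, so that their flows are of class $C^1$. The flow of $\dot q=\partial_pH$, $\dot p=-\partial_qH$ from time $s$ to time $t$ is denoted by $\phi_H^{s,t}$, and $\phi_H^t=\phi_H^{0,t}$. A \emph{Hamiltonian map} is the time-one map of such a flow. A submanifold is \emph{$H$-isotopic} (Hamiltonianly isotopic) to the zero section if it is the image of $0_{T^*M}$ by a Hamiltonian map.

\begin{defi}
A Hamiltonian $H:\R/\Z\times T^*M\to\R$ is \emph{Tonelli} if $\partial_{pp}H$ is positive definite, $H$ is superlinear on every fibre, and its flow is complete.
\end{defi}

\begin{defi}[\cite{Cha}]\label{RC}
Let $\cL^k$ and $\cL^\infty$ be $H$-isotopic to the zero section. The sequence $(\cL^k)$ \emph{converges with reduced complexity} to $\cL^\infty$ if
\begin{enumerate}[label=\roman*.]
\item it converges to $\cL^\infty$ for the Hausdorff distance;
\item for some Hamiltonian map $\psi$ with $\cL^\infty=\psi(0_{T^*M})$, the Liouville primitives on $\psi^{-1}(\cL^k)$ have oscillation tending to $0$.
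\end{enumerate}
\end{defi}

Throughout the article, $H$ is a Tonelli Hamiltonian, $\cL$ is $H$-isotopic to the zero section, and $\cL_t=\phi_H^t(\cL)$.

\begin{theo}[Charfi \cite{Cha}]\label{Main}
Assume that there are increasing sequences of integers $n_k$ and $m_k$ such that $(\cL_{n_k})$ and $(\cL_{-m_k})$ converge with reduced complexity, to $\cL_\omega$ and $\cL_\alpha$ respectively. Then $\cL_t$ is a $C^1$ graph over the zero section for every $t\in\R$.
\end{theo}

With one more argument, the same tools show that either of the two hypotheses can be dropped. They also give the recurrence statement of \cite{Cha}.

\begin{theo}\label{OneSided}
Assume that $(\cL_{n_k})$ converges with reduced complexity for one sequence of integers $n_k$ tending to $+\infty$ or to $-\infty$. Then $\cL_t$ is a $C^1$ graph for every $t\in\R$. Moreover, there are integers $r_k\to+\infty$ such that $(\cL_{r_k})$ and $(\cL_{-r_k})$ both converge to $\cL$ with reduced complexity.
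\end{theo}

\begin{rem}
\begin{enumerate}
\item Theorem \ref{OneSided} answers Question 2 of \cite{Cha}. For submanifolds $H$-isotopic to the zero section, it also answers the question of \cite{CT} on recurrence in a single time direction.
\item The convergence is used only through the conclusion of Lemma \ref{Control}. In particular the limits need not be Lagrangian submanifolds, as was already shown in \cite{CT} for two-sided convergence.
\item We do not treat the $C^0$ Lagrangians of \cite{CT}, nor the case of mere Hausdorff or spectral convergence (Question 1 of \cite{Cha}).
\end{enumerate}
\end{rem}

\subsection{Structure of the Article}

Section \ref{SecPrim} fixes the Liouville primitives and restates the hypothesis in terms of them. Section \ref{SecGS} constructs the selector $u$. Section \ref{SecProof} proves the mean value inequality and deduces Theorem \ref{Main}. Theorem \ref{OneSided} is proved in Appendix \ref{SecOne}, which the main proof does not use.

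\section{Liouville Primitives}\label{SecPrim}

For any Hamiltonian $G$ with complete flow, set
\[
A_G^t(x)=\int_0^t(p\cdot\partial_pG-G)\big(\tau,\phi_G^\tau(x)\big)\,d\tau .
\]
Along a solution of the linearized flow, the time derivative of $p\cdot\delta q$ is the variation of $p\cdot\partial_pG-G$. This gives the usual formula
\begin{equation}\label{Exact}
(\phi_G^t)^*\lambda-\lambda=dA_G^t .
\end{equation}
Fix $G$ with $\cL=\phi_G^1(0_{T^*M})$, and define $h_t:\cL_t\to\R$ by
\begin{equation}\label{Prim}
h_0\circ\phi_G^1=A_G^1\ \text{ on }0_{T^*M},\qquad h_t\circ\phi_H^t=h_0+A_H^t\ \text{ on }\cL .
\end{equation}
By \eqref{Exact}, $h_t$ is a Liouville primitive on $\cL_t$. Since $H$ is time-periodic, for $n\in\Z$ and $s\in\R$ we have
\begin{equation}\label{Period}
\cL_{n+s}=\phi_H^s(\cL_n),\qquad h_{n+s}\circ\phi_H^s=h_n+A_H^s\ \text{ on }\cL_n .
\end{equation}

\begin{lem}\label{Control}
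If $(\cL_{n_k})$ converges with reduced complexity, then the $\cL_{n_k}$ lie in a common compact set, and there is a continuous function $F:T^*M\to\R$ such that $\osc\big(h_{n_k}-F_{|\cL_{n_k}}\big)\to0$.
\end{lem}

\begin{proof}
The first claim follows from the Hausdorff convergence. Let $\psi$ be as in Definition \ref{RC}. By \eqref{Exact}, $\psi^*\lambda-\lambda=df$ for some function $f$. Then $h_{n_k}\circ\psi-f$ is a Liouville primitive on $\psi^{-1}(\cL_{n_k})$, and we take $F=f\circ\psi^{-1}$.
\end{proof}

\section{Graph Selectors}\label{SecGS}

\subsection{The Classical Existence Theorem}

The following result is due to Sikorav and Chaperon \cite{Chap}, with another proof by Oh \cite{Oh}. See also \cite[Theorem 2.1]{PPS} and \cite[Section 2.3]{AV}. We use the formulation of \cite[Definition 1.1]{AOS}, which records the value of the selector. The selector is the fibrewise minimax of a generating function, but only the statement will be used.

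\begin{theo}\label{Selector}
Let $N$ be a closed manifold and let $\mathscr L\subset T^*N$ be the image of the zero section by a smooth Hamiltonian isotopy, with Liouville primitive $\mathfrak h$. There is a Lipschitz function $w:N\to\R$ such that, for almost every $z\in N$, $w$ is differentiable at $z$ and
\[
(z,d_zw)\in\mathscr L,\qquad w(z)=\mathfrak h(z,d_zw).
\]
\end{theo}

\subsection{Construction of a Selector for the Family $(\cL_t)$}

Our Hamiltonians are only $C^2$ and the time axis is not compact. A single approximation deals with both points. Choose smooth compactly supported Hamiltonians $G^j$ and $H^j$ on $\R\times T^*M$ which converge to $G$ and $H$ in the $C^2$ topology on compact sets. Define $\cL^j_t$ and $h^j_t$ from them as in Section \ref{SecPrim}. The flows and the functions $A$ converge uniformly on compact sets. Since all the submanifolds are parametrized by the compact zero section, we get the following property.
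\begin{equation}\label{Compact}
\begin{gathered}
\text{If $t_j\to t$ and $y_j\in\cL^j_{t_j}$, then along a subsequence}\\
y_j\to y\in\cL_t\quad\text{and}\quad h^j_{t_j}(y_j)\to h_t(y).
\end{gathered}
\end{equation}

Fix $j$. Let $S=\R/4j\Z$ and let $\beta:S\to\R$ be smooth with $\beta(\tau)=\tau$ for $|\tau|\le j$. In $T^*(S\times M)$, with coordinates $(\tau,E,x)$ and Liouville form $E\,d\tau+\lambda$, consider
\[
\mathscr L^j=\Big\{\big(\tau,\,-\beta'(\tau)H^j(\beta(\tau),x),\,x\big)\ \Big|\ \tau\in S,\ x\in\cL^j_{\beta(\tau)}\Big\}.
\]
This is the image of $0_{T^*S}\times\cL^j_0$ by the time-one map of the Hamiltonian $\beta(\tau)H^j(\sigma\beta(\tau),x)$, whose time variable is $\sigma$. So $\mathscr L^j$ is $H$-isotopic to the zero section. By \eqref{Exact} and \eqref{Prim}, the function $h^j_{\beta(\tau)}(x)$ is a Liouville primitive on it. Theorem \ref{Selector} therefore gives a Lipschitz function $u^j$ on $[-j,j]\times M$ such that, at almost every $(t,q)$, $u^j$ is differentiable and
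\begin{equation}\label{Good}
y:=(q,d_qu^j)\in\cL^j_t,\qquad \partial_tu^j=-H^j(t,y),\qquad u^j(t,q)=h^j_t(y).
\end{equation}
We call such points $(t,q)$ \emph{good} for $u^j$.

By \eqref{Compact} and \eqref{Good}, the $u^j$ are uniformly bounded and equi-Lipschitz on each $[-T,T]\times M$. After an extraction, they converge uniformly on compact sets to a continuous function $u:\R\times M\to\R$. We fix this function and write $u_t=u(t,\cdot)$.

\begin{defi}
A point $y\in\cL_t$ is \emph{selected} if $h_t(y)=u_t(\pi(y))$.
\end{defi}

\begin{lem}\label{Onto}
For every $(t,q)\in\R\times M$, there is a selected point of $\cL_t$ above $q$.
\end{lem}

\begin{proof}
Take points $(t_j,q_j)\to(t,q)$ which are good for $u^j$, and apply \eqref{Compact} to the corresponding points $y$ of \eqref{Good}.
\end{proof}

\section{The Birkhoff Theorem}\label{SecProof}

\subsection{Calibration}

Let $L(t,q,v)=\max_p\{p\cdot v-H(t,q,p)\}$ be the Lagrangian associated with $H$. It is of class $C^2$, and the Legendre map $(t,q,p)\mapsto(t,q,\partial_pH)$ is a diffeomorphism. Along the orbits of $H$ we have $p=\partial_vL$ and $\dot p=\partial_qL$. For $y=(q,p)$ and $v\in T_qM$, the \emph{excess} is the continuous function
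\[
\cE(t,y,v)=L(t,q,v)+H(t,y)-p\cdot v .
\]
Fenchel's inequality states that
\begin{equation}\label{Fenchel}
\cE(t,y,v)\ge0,\quad\text{with equality if and only if }v=\partial_pH(t,y).
\end{equation}

\begin{defi}
The \emph{defect of calibration} of a $C^1$ curve $\gamma:[a,b]\to M$ is
\[
\delta(u,\gamma)=\int_a^bL(t,\gamma(t),\dot\gamma(t))\,dt-\big[u(b,\gamma(b))-u(a,\gamma(a))\big].
\]
The curve is \emph{calibrated} if $\delta(u,\gamma)=0$.
\end{defi}

\begin{prop}[Mean value inequality]\label{MeanValue}
For every $C^1$ curve $\gamma:[a,b]\to M$, there are a time $t\in[a,b]$ and a selected point $y\in\cL_t$ above $\gamma(t)$ such that
\[
\frac{\delta(u,\gamma)}{b-a}\ \ge\ \cE\big(t,y,\dot\gamma(t)\big).
\]
In particular $\delta(u,\gamma)\ge0$, and every subarc of a calibrated curve is calibrated.
\end{prop}

\begin{proof}
The defect is additive, so in any subdivision of $\gamma$ some piece has a mean defect at most that of $\gamma$. We may thus assume that $\gamma$ lies in a chart. By Fubini's theorem, there are vectors $w_j\to0$ such that $\gamma_j=\gamma+w_j$ has the following property: for almost every $t$, the point $(t,\gamma_j(t))$ is good for $u^j$. Let $y_j(t)=(\gamma_j(t),p_j(t))$ be the corresponding point of \eqref{Good}. The function $t\mapsto u^j(t,\gamma_j(t))$ is Lipschitz, so
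\[
\delta(u^j,\gamma_j)=\int_a^b\Big[L(t,\gamma_j(t),\dot\gamma(t))+H^j(t,y_j(t))-p_j(t)\cdot\dot\gamma(t)\Big]\,dt .
\]
Choose a good time $t_j$ at which the integrand is at most its mean $\delta(u^j,\gamma_j)/(b-a)$. This mean tends to $\delta(u,\gamma)/(b-a)$. Along a subsequence, $t_j\to t$ and $y_j(t_j)\to y$, where $y\in\cL_t$ lies above $\gamma(t)$ and is selected, by \eqref{Compact} and \eqref{Good}. The integrand at time $t_j$ then tends to $\cE(t,y,\dot\gamma(t))$.
\end{proof}

Let $Z_t$ be the set of points $z\in\cL_t$ such that $s\mapsto\pi(\phi_H^{t,s}(z))$ is calibrated on $[t-1,t+1]$. The next statement is standard \cite[Section 4.11]{Fat}, and we include its proof.

\begin{prop}\label{Regularity}
If $(q,p)\in Z_t$, then $u_t$ is differentiable at $q$ and $p=d_qu_t$. If $Z_t=\cL_t$, then $\cL_t$ is a $C^1$ graph.
\end{prop}

\begin{proof}
Fix a point of $Z_t$ and a chart with image $\R^d$ around its projection. Choose a compact neighbourhood $V$ of this point and $\varepsilon\in(0,1)$ such that the orbits which are in $V$ at time $t$ stay above the chart during $[t-\varepsilon,t+\varepsilon]$. Let $(q,p)\in V\cap Z_t$, and let $\gamma$ be the projection of its orbit. For $|w|\le1$, set
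\[
\gamma_w(s)=\gamma(s)+\big(1-|s-t|/\varepsilon\big)\,w .
\]
We use Taylor's formula and integrate by parts, with $p=\partial_vL$ and $\dot p=\partial_qL$ along $\gamma$. Replacing $\gamma$ by $\gamma_w$ changes the integral of $L$ by $p\cdot w+O(|w|^2)$ on $[t-\varepsilon,t]$, and by $-p\cdot w+O(|w|^2)$ on $[t,t+\varepsilon]$, uniformly on $V$. On each of these intervals the defect of $\gamma$ is zero and that of $\gamma_w$ is non-negative. The two resulting inequalities give
\begin{equation}\label{Taylor}
|u_t(q+w)-u_t(q)-p\cdot w|\le C|w|^2 ,
\end{equation}
where $C$ does not depend on $(q,p)\in V\cap Z_t$. This proves the first claim.

Now take $(q,p)$ and $(q',p')$ in $V\cap Z_t$ with $r=|q'-q|\le1/2$, and let $|w|=r$. Apply \eqref{Taylor} from $q$ to $q'+w$, from $q'$ to $q'+w$, and from $q$ to $q'$. This gives $|(p'-p)\cdot w|\le(4+1+1)Cr^2$, hence
\[
|p'-p|\le6C\,|q'-q| .
\]
If $Z_t=\cL_t$, the $C^1$ submanifold $\cL_t$ therefore has no non-zero vertical tangent vector, and $\pi_{|\cL_t}$ is a local $C^1$ diffeomorphism. It is injective by the first claim and surjective by Lemma \ref{Onto}.
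\end{proof}

\subsection{Study of the Orbits}

For $x\in\cL$, write $x(t)=(q(t),p(t))=\phi_H^t(x)$ and set
\[
D_x(t)=h_t(x(t))-u(t,q(t)).
\]
By \eqref{Prim} and the equality case in \eqref{Fenchel}, the derivative of $h_t(x(t))$ is $L(t,q(t),\dot q(t))$. Hence
\begin{equation}\label{Increment}
D_x(b)-D_x(a)=\delta(u,q_{|[a,b]}),
\end{equation}
and $D_x$ is non-decreasing by Proposition \ref{MeanValue}.

\begin{prop}\label{Limit}
Let $n_k$ be integers tending to $+\infty$ (resp.\ $-\infty$) such that $(\cL_{n_k})$ converges with reduced complexity. Then, for every $x\in\cL$, $D_x(t)\to0$ as $t\to+\infty$ (resp.\ $t\to-\infty$).
\end{prop}

\begin{proof}
By Lemma \ref{Onto}, $u(t,q(t))$ is a value of $h_t$. So $|D_x(n_k)|\le\osc(h_{n_k})$, which is bounded by Lemma \ref{Control}. The monotone function $D_x$ thus has a finite limit $\ell$ in the time direction under consideration.

Set $x_k=x(n_k)$ and apply Proposition \ref{MeanValue} to $q_{|[n_k,n_k+1]}$. We obtain a time $n_k+s_k$ with $s_k\in[0,1]$, and a selected point of $\cL_{n_k+s_k}$ in the same fibre as $\phi_H^{s_k}(x_k)$. Write this point as $\phi_H^{s_k}(y_k)$ with $y_k\in\cL_{n_k}$. By periodicity and \eqref{Increment},
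\[
0\le\cE\Big(s_k,\ \phi_H^{s_k}(y_k),\ \partial_pH\big(s_k,\phi_H^{s_k}(x_k)\big)\Big)\le D_x(n_k+1)-D_x(n_k)\longrightarrow0 .
\]
By Lemma \ref{Control}, we may assume that $(s_k,x_k,y_k)$ converges to some $(s,\bar x,\bar y)$. The excess vanishes in the limit. By \eqref{Fenchel}, the points $\phi_H^s(\bar x)$ and $\phi_H^s(\bar y)$ have the same image under the Legendre map, so $\bar x=\bar y$.

Since $\phi_H^{s_k}(y_k)$ is selected, \eqref{Period} and Lemma \ref{Control} give
\begin{align*}
D_x(n_k+s_k)&=h_{n_k+s_k}\big(\phi_H^{s_k}(x_k)\big)-h_{n_k+s_k}\big(\phi_H^{s_k}(y_k)\big)\\
&=(F+A_H^{s_k})(x_k)-(F+A_H^{s_k})(y_k)+o(1).
\end{align*}
The right-hand side tends to $(F+A_H^s)(\bar x)-(F+A_H^s)(\bar y)=0$. Therefore $\ell=0$.
\end{proof}

\subsection{Proof of the Main Result}

\begin{proof}[Proof of Theorem \ref{Main}]
For every $x\in\cL$, the function $D_x$ is non-decreasing, and it tends to $0$ at $+\infty$ and at $-\infty$ by Proposition \ref{Limit}. So it vanishes identically. By \eqref{Increment}, we have $Z_t=\cL_t$ for all $t$. By Proposition \ref{Regularity}, $\cL_t$ is a $C^1$ graph, namely the graph of $du_t$.
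\end{proof}

\appendix

\section{Convergence in One Time Direction}\label{SecOne}

We prove Theorem \ref{OneSided}. Let $\iota(q,p)=(q,-p)$. Replacing $H(t,x)$ by $H(-t,\iota(x))$ and $\cL$ by $\iota(\cL)$ replaces $\cL_t$ by $\iota(\cL_{-t})$. We may therefore assume that $n_k\to+\infty$.

By Proposition \ref{Limit}, $D_x(t)$ increases to $0$ as $t\to+\infty$, for every $x\in\cL$. This has two consequences. First, Dini's theorem shows that
\[
\varepsilon(t):=\max_{x\in\cL}|D_x(t)|\longrightarrow0\quad\text{as }t\to+\infty ,
\]
and the defect on $[a,b]$ of any projected orbit of $\cL$ is at most $\varepsilon(a)$. Second, if $x(t)$ is selected, then $D_x=0$ on $[t,+\infty)$. By Lemma \ref{Onto}, every $(t,q)$ is thus the starting point of a curve which is calibrated for all later times.

The first lemma is the non-expansiveness of the Lax--Oleinik operator, used as in the proof of recurrence in \cite{Cha}.

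\begin{lem}\label{Recurrence}
After an extraction, there are integers $r_k\to+\infty$, constants $c_k$ and numbers $\eta_k\to0$ such that
\[
\|u_{t+r_k}-u_t-c_k\|_\infty\le\eta_k\quad\text{and}\quad\|u_{t-r_k}-u_t+c_k\|_\infty\le\eta_k\qquad\text{for all }t\le n_k .
\]
\end{lem}

\begin{proof}
Let $m,n\in\Z$, $s<0$ and $q\in M$. Take a curve calibrated on $[n+s,n]$ which starts at $q$, and let $q'$ be its endpoint. Its translate in time by $m-n$ has the same integral of $L$ and a non-negative defect. Hence $(u_{m+s}-u_{n+s})(q)\ge(u_m-u_n)(q')$. Exchanging the roles of $m$ and $n$, we obtain
\begin{equation}\label{NonExp}
\min(u_m-u_n)\le u_{m+s}-u_{n+s}\le\max(u_m-u_n)\qquad\text{for all }s\le0 .
\end{equation}

Next, suppose that $\|p\|<R$ on $\cL_t$. By \eqref{Compact}, the same bound holds on $\cL^j_s$ for $j$ large and $s$ close to $t$. By \eqref{Good}, $u^j(s,\cdot)$ is $R$-Lipschitz for almost every such $s$, hence for $s=t$. So $u_t$ is $R$-Lipschitz.

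By Lemma \ref{Control}, the $u_{n_k}$ are therefore equi-Lipschitz. After an extraction, they converge uniformly up to additive constants, and $r_k:=n_{k+1}-n_k\to+\infty$. Choose $c_k$ such that $\eta_k:=\|u_{n_{k+1}}-u_{n_k}-c_k\|_\infty\to0$. The first inequality follows from \eqref{NonExp} with $m=n_{k+1}$ and $n=n_k$. The second is the first one at time $t-r_k$.
\end{proof}

\begin{lem}\label{Accumulation}
Fix $t\in\R$. Let $z_k\in T^*M$ and let $\gamma_k(s)=\pi(\phi_H^{t,s}(z_k))$ for $s\in[t-1,t+1]$. If $\delta(u,\gamma_k)\to0$, then a subsequence of $(z_k)$ converges to a point of $Z_t$.
\end{lem}

\begin{proof}
Proposition \ref{MeanValue} gives times $s_k\in[t-1,t+1]$ and points $y_k\in\cL_{s_k}$ above $\gamma_k(s_k)$ such that $\cE(s_k,y_k,\dot\gamma_k(s_k))\to0$. The $y_k$ are bounded and $L$ is uniformly superlinear, so the $\dot\gamma_k(s_k)$ are bounded. Along a subsequence, $s_k\to s$, $y_k\to y\in\cL_s$ and, by \eqref{Fenchel}, $\dot\gamma_k(s_k)\to\partial_pH(s,y)$. Inverting the Legendre map, we get $\phi_H^{t,s_k}(z_k)\to y$. Hence $z_k\to z:=\phi_H^{s,t}(y)\in\cL_t$. The curves $\gamma_k$ converge in the $C^1$ topology to the projected orbit of $z$, which therefore has zero defect.
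\end{proof}

\begin{proof}[Proof of Theorem \ref{OneSided}]
Fix $t$ and a sign $\pm$. Let $z_k\in\cL_{t\pm r_k}$ and define $\gamma_k$ as in Lemma \ref{Accumulation}. By periodicity, $\gamma_k$ is a translate in time of a projected orbit of $\cL$. For $k$ large, Lemma \ref{Recurrence} gives
\begin{equation}\label{Almost}
\delta(u,\gamma_k)\le\varepsilon(t-1\pm r_k)+2\eta_k .
\end{equation}

\emph{The graph property.} With the sign $+$, the right-hand side of \eqref{Almost} tends to $0$. Given $q\in M$, we can choose all the $z_k$ above $q$ by Lemma \ref{Onto}. Lemma \ref{Accumulation} then yields a point of $Z_t$ above $q$, and this point is unique by Proposition \ref{Regularity}. So $\pi$ maps the compact set $Z_t$ homeomorphically onto $M$. By invariance of domain, $Z_t$ is open in the connected $d$-manifold $\cL_t$. Hence $Z_t=\cL_t$, and $\cL_t$ is the $C^1$ graph of $du_t$.

\emph{Recurrence.} Since $Z_t=\cL_t$ for all $t$, each $D_x$ is constant, hence zero, and $\varepsilon\equiv0$. Now \eqref{Almost} and Lemma \ref{Accumulation} apply with both signs. Taking $t=0$, we see that every sequence $z_k\in\cL_{\pm r_k}$ is bounded and has all its limit points in $\cL$. These submanifolds are graphs, so $du_{\pm r_k}\to du_0$ uniformly, which gives the Hausdorff convergence. Finally, $\psi(q,p)=(q,p+d_qu_0)$ is the time-one map of the $C^2$ Hamiltonian $-u_0\circ\pi$, and it sends the zero section to $\cL$. The submanifold $\psi^{-1}(\cL_{\pm r_k})$ has the Liouville primitive $(u_{\pm r_k}-u_0)\circ\pi$, whose oscillation is at most $2\eta_k$ for $k$ large.
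\end{proof}

\end{document}
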